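\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{An elementary construction of multiplicative\\ stochastic heat equations on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
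We give a short proof of the theorem of Hairer and Labb\'e on the parabolic Anderson model on $\R^3$ and the multiplicative stochastic heat equation on $\R$, for the same mollifiers and initial conditions. We expand the fundamental solution in powers of the noise. The terms are bounded by one induction, based on the Gaussian Poincar\'e inequality, and the series is summed by halving time intervals. The proof treats both equations at once, and uses no regularity structures, paraproducts or Feynman diagrams.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the linear equation
\begin{equation}\label{e:E}\tag{E}
\partial_t u=\Delta u+u\cdot\xi\;,\qquad u(0,\cdot)=u_0\;,
\end{equation}
posed on all of $\R^d$, in two situations. In the parabolic Anderson model (PAM), $d=3$ and $\xi$ is a white noise on $\R^3$ that does not depend on time. In the stochastic heat equation (SHE), $d=1$ and $\xi$ is white in both variables. The product $u\cdot\xi$ has no classical meaning in either case. One therefore sets $\xi_\eps=\rho_\eps*\xi$ and looks for constants $C_\eps$ such that the solutions of
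\begin{equation}\label{e:Eeps}\tag{$\widehat{\mathrm E}_\eps$}
\partial_t\hat u_\eps=\Delta\hat u_\eps+\hat u_\eps\cdot(\xi_\eps-C_\eps)\;,\qquad \hat u_\eps(0,\cdot)=u_0\;,
\end{equation}
have a non-trivial limit. Here $\rho_\eps(t,x)=\eps^{-2-d}\rho(t/\eps^2,x/\eps)$, and the mollifier $\rho$ is smooth, compactly supported, even in $x$ and of integral one. For (PAM) this amounts to mollifying in space with $\int\rho(t,\cdot)\,dt$, which we again call $\rho$.

Hairer and Labb\'e~\cite{HL18} proved that such constants exist, for a class of initial conditions that contains the Dirac masses. They extended the reconstruction theorem and the Schauder estimates of the theory of regularity structures~\cite{Hai14} to weighted Besov-type spaces, and took the convergence of the renormalised models from Hairer and Pardoux~\cite{HP15}.

Other routes to parts of their result have been found since. For (SHE), Gu and Tsai~\cite{GT19} proved convergence in $L^2(\Omega)$ by means of the Feynman--Kac formula. Their argument rests on moments of the solution, which are not expected to be finite for (PAM). The latter equation has been treated with paracontrolled calculus by Bailleul, Bernicot and Frey~\cite{BBF18}. Ferdinand, Mackowiak and Minguella~\cite{FMM26} solve it, on the whole space and throughout the subcritical regime, with the flow approach of Duch~\cite{Duc21}. The exponential transform of~\cite{HL15} leads to short constructions of the quadratic form of the Anderson Hamiltonian in finite volume, see Matsuda and van Zuijlen~\cite{MZ22} and Mouzard and Ouhabaz~\cite{MO23}. This last method requires a noise that does not depend on time.

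\smallskip

The proof given here covers the whole theorem, stochastic estimates included. It works with the fundamental solution $U_{t,s}(x,y)$ and with the Chapman--Kolmogorov equation $U_{t,s}=U_{t,r}U_{r,s}$ in place of \eqref{e:E}. This equation only involves products of continuous functions, so that we never have to multiply a distribution by anything. There are four steps.

First, we replace the potential by $\lambda\xi_\eps-\lambda^2c_\eps-\lambda^4c'_\eps$, where $C_\eps=c_\eps+c'_\eps$, and expand the fundamental solution as $\sum_n\lambda^nK^n$. The kernels $K^n$ satisfy Chen's relation. They are renormalised versions of the operator-valued iterated integrals of Gubinelli and Tindel~\cite{GT10}, whose approach was recently brought just short of space-time white noise by Shao, Li and Oh~\cite{SLO26}. For the It\^o equation, the fundamental solution and its expansion are the basic objects of~\cite{AKQ14}.

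Second, we show by induction that $K^n_{t,s}(x,y)$ is essentially of size $(t-s)^{n/4}$ times a heat kernel. The point is that the Malliavin derivative of $K^n$ is built from \emph{pointwise} products of kernels of lower order, so that the Poincar\'e inequality bounds the variance at once. The mean is recovered from Chen's relation. Inductions based on the Poincar\'e inequality were introduced in regularity structures by Linares, Otto, Tempelmayr and Tsatsoulis~\cite{LOTT24}, see also~\cite{HS24}; there the derivative has to be estimated by a reconstruction argument. In treating the mean we follow the usual rule of the renormalisation group~\cite{Kup16,Duc21}: relevant quantities are fixed at scale one and propagated to small scales, and irrelevant ones are propagated the other way.

Third, we sum the series. A long partial sum satisfies the Chapman--Kolmogorov equation up to a high power of $t-s$, and is therefore close to the true fundamental solution. This is the idea behind Lyons' extension theorem~\cite{Lyo98} and the multiplicative sewing lemma~\cite{FLM08,GHN21}. The growth of the noise at infinity is absorbed by the time-dependent exponential weights of~\cite{HPP13,HL15,HL18}, which here give an exactly submultiplicative norm.

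Finally, the Chapman--Kolmogorov equation turns these bounds into H\"older continuity of any order below $1/2$ in the variable $y$. This allows us to integrate the fundamental solution against an irregular initial condition.

We obtain the following statement, which contains \cite[Thm~1.1]{HL18}. The space $\cC^{\eta,p}_{w_0}$ and the weighted spaces $L^q_\ell$ are defined in Section~\ref{sec:notations}.

\begin{theorem}\label{th:main}
Consider (PAM) or (SHE), and let $C_\eps$ be given by \eqref{e:constants} below. Then $C_\eps\to\infty$ as $\eps\to0$. Let $\eta>-1/2$, $p\in[1,\infty)$, $\ell\in\R$ and $w_0(x)=e^{\ell(1+|x|)}$.
\begin{enumerate}
\item For every $u_0\in\cC^{\eta,p}_{w_0}$, the solution $\hat u_\eps$ of \eqref{e:Eeps} converges in probability, uniformly on compact subsets of $(0,\infty)\times\R^d$, to a limit $u$. More precisely, for $T>0$ and $q\in[p,\infty]$ there are random variables $\delta_\eps$, tending to $0$ in probability, such that for all $u_0$ and all $t\in(0,T]$,
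\begin{equation}\label{e:main}
\|\hat u_\eps(t)-u(t)\|_{L^q_{\ell+t}}\le\delta_\eps\,t^{-\frac d2(\frac1p-\frac1q)}\,\|u_0\|_{\cC^{\eta,p}_{w_0}}\;.
\end{equation}
\item Almost surely, $u_0\mapsto u$ is a continuous linear map from $\cC^{\eta,p}_{w_0}$ to $\cC((0,\infty)\times\R^d)$. It does not depend on the mollifier $\rho$.
\item For (SHE), $u$ is the It\^o solution of \eqref{e:E}.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof also shows that $\|u(t)-e^{t\Delta}u_0\|_{L^p_{\ell+t}}\to0$ as $t\to0$, so that $u\neq0$ when $u_0\ne0$. Adding $a_\eps$ to $C_\eps$ multiplies $\hat u_\eps$ by $e^{-a_\eps t}$. Hence any other constants that produce a non-zero limit, such as those of~\cite{HL18}, differ from ours by a convergent sequence.
\end{remark}

\begin{remark}
Linearity is used at every step. The method says nothing about the non-linear equations to which the tools of~\cite{HL18,HP15} also apply.
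\end{remark}

The renormalisation constants have the same expression for both equations. Let $B$ be a Brownian motion with generator $\Delta$, started at $0$ and independent of $\xi$. With expectations taken over both $\xi$ and $B$, we set $X_\eps=\int_0^1\xi_\eps(r,B_r)\,dr$ and
\begin{equation}\label{e:constants}
c_\eps=\frac12\,\E X_\eps^2\;,\qquad c'_\eps=\frac1{24}\big(\E X_\eps^4-3(\E X_\eps^2)^2\big)\;,\qquad C_\eps=c_\eps+c'_\eps\;.
\end{equation}
Since $X_\eps$ is symmetric, this says that
\begin{equation}\label{e:cumulants}
\E\exp\big(\lambda X_\eps-\lambda^2c_\eps-\lambda^4c_\eps'\big)=1+O(\lambda^6)\qquad\text{as }\lambda\to0\;.
\end{equation}

Section~\ref{sec:expansion} introduces the kernels $K^n$, and Section~\ref{sec:moments} bounds their moments. These bounds are made uniform in the space-time variables in Section~\ref{sec:weights}, and the series is summed in Section~\ref{sec:sum}. Section~\ref{sec:final} deals with the initial condition and the It\^o solution, and ends with the proof of Theorem~\ref{th:main}.

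\subsection{Notations}\label{sec:notations}

Throughout, $T>0$ is an arbitrary time horizon and $\eps\in(0,1]$. The constant implicit in $\lesssim$ is deterministic. It may depend on $T$, on $\rho$ and on fixed parameters such as the order $n$, but not on $\eps$ or on the space-time variables. We write $\lesssim_\eps$ when it may depend on $\eps$.

We say that a quantity built from $\xi_\eps$ \emph{converges} if it has a limit as $\eps\to0$ and this limit is the same for all mollifiers. To prove this, it is enough to check the Cauchy property along sequences $\eps\to0$ in which two mollifiers are allowed to alternate.

We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, and $\|f\|_{L^q_\ell}=\|e^{-\ell|\cdot|}f\|_{L^q(\R^d)}$. As in~\cite{HL18}, $\cC^{\eta,p}_{w_0}$ is the space of distributions on $\R^d$ with finite norm
\[
\|f\|_{\cC^{\eta,p}_{w_0}}=\sup_{\delta\in(0,1]}\Big\|\sup_\varphi\frac{|\langle f,\delta^{-d}\varphi((\cdot-x)/\delta)\rangle|}{\delta^\eta\,w_0(x)}\Big\|_{L^p(dx)}\;.
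\]
Here $\varphi$ ranges over the functions supported in the unit ball with $\cC^r$ norm at most one, for a fixed $r$ whose value plays no role. These spaces grow as $\eta$ decreases, so we assume from now on that $\eta\in(-1/2,0)$.

The heat kernel is $P_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. We use the following elementary bounds freely. One has $P_s\le(t/s)^{d/2}P_t$ for $s\le t$. Moreover, for fixed $0<a<b$, $L>0$ and integers $j,k\ge0$,
\begin{equation}\label{e:gauss}
e^{L|x|}\,|x|^j\,|\nabla^kP_{at}(x)|\lesssim t^{\frac{j-k}2}P_{bt}(x')\qquad\text{for }t\le T\;,\quad|x-x'|\le L\sqrt t\;.
\end{equation}

Let $H$ be $L^2(\R^3)$ for (PAM) and $L^2(\R^2)$ for (SHE), and let $D$ be the Malliavin derivative with respect to $\xi$. Apart from basic properties of Brownian bridges and Wiener integrals, we rely on three textbook facts. The first two are the Poincar\'e inequality and the equivalence of moments~\cite[Ch.~1]{Nua06}: if $F$ lies in the sum of the Wiener chaoses of order at most $n$, and $m<\infty$, then
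\begin{equation}\label{e:poincare}
\|F-\E F\|_2^2\le\E\|DF\|_H^2\;,\qquad\|F\|_m\le C_{n,m}\|F\|_2\;.
\end{equation}
The third is Kolmogorov's criterion~\cite[Sec.~1.4]{Kun90}. Let $F$ be a continuous random field on $[0,1]^k$ with $\|F(z)\|_m\le1$ and $\|F(z)-F(z')\|_m\le|z-z'|^\theta$, where $\theta\in(0,1)$ and $m\theta>2k$. Then the $\cC^{\theta/2}$ norm of $F$ is bounded in $L^m(\Omega)$ by a constant depending only on $k$, $m$ and $\theta$.

\section{Expansion of the fundamental solution}\label{sec:expansion}

In this section we define the kernels $K^n$ and record their algebraic properties. We also check that our constants diverge.

By a \emph{kernel} we mean a continuous function $A_{t,s}(x,y)$ of $s<t$ and $x,y\in\R^d$. Kernels are composed by $(A_{t,r}A'_{r,s})(x,y)=\int A_{t,r}(x,w)A'_{r,s}(w,y)\,dw$. We call $A$ a \emph{propagator} if $A_{t,s}=A_{t,r}A_{r,s}$ for all $s<r<t$. An example is $P_{t,s}(x,y):=P_{t-s}(x-y)$.

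The field $\xi_\eps$ is smooth, Gaussian and stationary, and its law is invariant under $x\mapsto-x$. Its supremum over a unit cube has moments of all orders. By the Borel--Cantelli lemma, on every bounded time interval
\begin{equation}\label{e:growth}
|\xi_\eps(t,x)|\le\Xi_\eps\,(1+|x|)^{1/2}
\end{equation}
for some almost surely finite $\Xi_\eps$. For complex $\lambda$, set $V^\lambda=\lambda\xi_\eps-\lambda^2c_\eps-\lambda^4c'_\eps$. The fundamental solution of $\partial_t-\Delta-V^\lambda$ is given by the Feynman--Kac formula
\begin{equation}\label{e:FK}
U^\lambda_{t,s}(x,y)=P_\tau(x-y)\,\EB\exp\Big(\int_s^tV^\lambda(r,B_r)\,dr\Big)\;,\qquad\tau=t-s\;.
\end{equation}
Here $\EB$ only averages over the Brownian bridge $B_r=y+\frac{r-s}\tau(x-y)+\sqrt\tau\,\mathsf b_{(r-s)/\tau}$, where $\mathsf b$ is the bridge from $0$ to $0$ on $[0,1]$ associated with $\Delta$. Since $\sup|\mathsf b|$ has all exponential moments, \eqref{e:growth} shows that $U^\lambda$ is a kernel and is entire in $\lambda$. It is a propagator by the Markov property.

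We write $U^\lambda=\sum_{n\ge0}\lambda^nK^n$, leaving the dependence on $\eps$ implicit. Thus $K^0=P$ and, with $X=\int_s^t\xi_\eps(r,B_r)\,dr$,
\begin{equation}\label{e:Kn}
K^n_{t,s}(x,y)=P_\tau(x-y)\sum_{i+2j+4k=n}\frac{\EB[X^i]\,(-c_\eps\tau)^j(-c'_\eps\tau)^k}{i!\,j!\,k!}\;.
\end{equation}

\begin{lemma}\label{lem:algebra}
The random variable $K^n_{t,s}(x,y)$ lies in the sum of the chaoses of order at most $n$. For $s<r<t$ and $\tau=t-s\le T$,
\begin{align}
K^n_{t,s}&=\sum_{k=0}^nK^k_{t,r}K^{n-k}_{r,s}\;,\label{e:chen}\\
\E|K^n_{t,s}(x,y)|&\lesssim_\eps\tau^{n/4}P_\tau(x-y)\;.\label{e:crude}
\end{align}
Moreover, let $\check\rho_\eps=\rho_\eps(-\,\cdot)$ and
\begin{equation}\label{e:h}
h(r,w)=\mathbf 1_{s<r<t}\sum_{k=0}^{n-1}K^k_{t,r}(x,w)\,K^{n-1-k}_{r,s}(w,y)\;.
\end{equation}
Then $DK^n_{t,s}(x,y)$ equals $\check\rho_\eps*h$ for (SHE), and $\check\rho_\eps*\int h(r,\cdot)\,dr$ for (PAM).
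\end{lemma}

\begin{proof}
Identity \eqref{e:chen} is the coefficient of $\lambda^n$ in $U^\lambda_{t,s}=U^\lambda_{t,r}U^\lambda_{r,s}$. For a fixed path $B$ we have $X=\xi(\varphi_B)$, where $\varphi_B=\int_s^t\rho_\eps((r,B_r)-\cdot)\,dr$, the time argument being omitted for (PAM). Since $\|\varphi_B\|_H\lesssim_\eps\tau$ and $i+j+k\ge n/4$ in \eqref{e:Kn}, we get the first claim and \eqref{e:crude}.

The operator $D$ is bounded on a finite sum of chaoses, so it commutes with $\EB$, and $DX^i=iX^{i-1}\varphi_B$. Hence $DK^n_{t,s}(x,y)$ is the coefficient of $\lambda^{n-1}$ in
\[
P_\tau(x-y)\,\EB\big[e^{\int_s^tV^\lambda(r,B_r)dr}\varphi_B\big]=\int_s^t\!\!\int U^\lambda_{t,r}(x,w)\,U^\lambda_{r,s}(w,y)\,\rho_\eps((r,w)-\cdot)\,dw\,dr\;,
\]
where we conditioned on $B_r=w$.
\end{proof}

\begin{lemma}\label{lem:diverge}
One has $c'_\eps\ge0$, and $\eps c_\eps$ tends to a strictly positive number as $\eps\to0$.
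\end{lemma}

\begin{proof}
Given $B$, the variable $X_\eps$ is a centred Gaussian with some variance $\Sigma$. Therefore $\E X_\eps^4=3\E\Sigma^2\ge3(\E X_\eps^2)^2$. For both equations, the covariance of $\xi_\eps$ is $\eps^{-3}R(t/\eps^2,x/\eps)$ with $R=\rho*\check\rho$. By scaling and dominated convergence,
\[
\eps c_\eps=\int_0^{\eps^{-2}}\!(1-\eps^2t)\int P_t(x)R(t,x)\,dx\,dt\;\longrightarrow\;\int_0^\infty\!\!\int P_t(x)R(t,x)\,dx\,dt\;.
\]
In Fourier variables, the limit is a positive multiple of $\int|\hat\rho(k)|^2|k|^{-2}dk$ for (PAM), and of $\iint|\hat\rho(\omega,k)|^2\,k^2(k^4+\omega^2)^{-1}d\omega\,dk$ for (SHE).
\end{proof}

\section{Moment bounds}\label{sec:moments}

This section contains the only estimate in which renormalisation plays a role. We first note that the heat flow damps even functions of zero mass.

\begin{lemma}\label{lem:cancel}
Let $0<s\le t/2$, and let $f$ be an even function with $\int f=0$ and $|f|\le P_{2s}$. Then $|P_{t-s}*f|\lesssim(s/t)\,P_{2t}$.
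\end{lemma}

\begin{proof}
Let $v=t-s\ge s$. Since $f$ annihilates affine functions, Taylor's formula and \eqref{e:gauss} give
\begin{align*}
|P_v*f(x)|&\le\int_0^1\!\!\int|\nabla^2P_v(x-\sigma w)|\,|w|^2P_{2s}(w)\,dw\,d\sigma\\
&\lesssim\frac sv\int_0^1\!\!\int P_{3v/2}(x-\sigma w)P_{5s/2}(w)\,dw\,d\sigma=\frac sv\int_0^1P_{(3v+5\sigma^2s)/2}(x)\,d\sigma\;.
\end{align*}
The last time index lies between $3t/4$ and $2t$.
\end{proof}

\begin{proposition}\label{prop:moments}
Let $\theta\in(0,1/4)$. For all $n\ge0$, $m<\infty$ and $T>0$,
\begin{equation}\label{e:moments}
\|K^n_{t,s}(x,y)\|_m\lesssim(t-s)^{n\theta}P_{2(t-s)}(x-y)\qquad\text{for }0<t-s\le T\;.
\end{equation}
Moreover, $K^n_{t,s}(x,y)$ converges in $L^m(\Omega)$ for all $s<t$ and all $x,y$.
\end{proposition}

\begin{proof}
We may assume that $\theta>1/5$, so that $n\theta<1$ for $n\le4$ and $n\theta>1$ for $n\ge5$. The case $n=0$ is clear. Let $n\ge1$ and suppose that the statement holds at all lower orders, for all $m$ and $T$. By \eqref{e:poincare} it suffices to take $m=2$. We treat the fluctuations in Step~1 and the mean in Steps~2 and~3.

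\step{Step 1: fluctuations.} Let $\tau=t-s$ and $\sigma_r=(t-r)(r-s)/\tau$. We have
\[
P_{2(t-r)}(x-w)P_{2(r-s)}(w-y)=P_{2\tau}(x-y)\,P_{2\sigma_r}\big(w-y-\tfrac{r-s}\tau(x-y)\big)\;.
\]
By the induction hypothesis with $m=4$, the function \eqref{e:h} therefore satisfies
\[
\|h(r,\cdot)\|_{L^2(\Omega\times\R^d)}\lesssim\tau^{(n-1)\theta}P_{2\tau}(x-y)\,\sigma_r^{-d/4}\;.
\]
For (SHE) we need the $L^2$ norm in $r$ of this quantity with $d=1$, and for (PAM) its $L^1$ norm with $d=3$. Both are of the same order, because
\[
\Big(\int_s^t\sigma_r^{-1/2}dr\Big)^{1/2}\lesssim\tau^{1/4}\;,\qquad\int_s^t\sigma_r^{-3/4}dr\lesssim\tau^{1/4}\;.
\]
Convolution with $\check\rho_\eps$ is bounded on $H$ uniformly in $\eps$. Lemma~\ref{lem:algebra} and the Poincar\'e inequality thus give \eqref{e:moments} for $K^n-\E K^n$.

By induction, $h(r,w)$ converges in $L^2(\Omega)$ for every $(r,w)$. By dominated convergence, $h$ for (SHE) and $\int h(r,\cdot)\,dr$ for (PAM) converge in $L^2(\Omega;H)$. Since convolution with $\check\rho_\eps$ tends strongly to the identity, $DK^n_{t,s}(x,y)$ converges to the same limit. The Poincar\'e inequality, applied to differences, shows that $K^n-\E K^n$ converges.

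\step{Step 2: the mass of the mean.} By stationarity and reflection invariance, $\E K^n_{t,s}(x,y)=\bar K_{t-s}(x-y)$ for some even functions $\bar K_t$. Taking expectations in \eqref{e:chen}, we find for $s,t>0$
\begin{equation}\label{e:meanchen}
\bar K_{t+s}=P_t*\bar K_s+P_s*\bar K_t+b_{t,s}\;,\qquad b_{t,s}(x)=\sum_{k=1}^{n-1}\E\big(K^k_{t+s,s}K^{n-k}_{s,0}\big)(x,0)\;.
\end{equation}
The even function $b_{t,s}$ only involves lower orders. By induction it converges pointwise, and
\[
|b_{t,s}|\lesssim(t+s)^{n\theta}P_{2(t+s)}
\]
for $s,t$ in any bounded interval. Set $\mu(t)=\int\bar K_t$ and $\beta(t,s)=\int b_{t,s}$. Then $\mu$ is continuous by \eqref{e:Kn}, $\beta$ converges pointwise, and
\begin{equation}\label{e:additive}
\mu(t+s)=\mu(t)+\mu(s)+\beta(t,s)\;,\qquad|\beta(t,s)|\lesssim(t+s)^{n\theta}\;.
\end{equation}
We claim that $\mu(t)$ converges and that $|\mu(t)|\lesssim t^{n\theta}$.

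Suppose that $n\le4$. Integrating \eqref{e:FK} over $x$ turns the bridge into a Brownian motion. So $\mu(1)$ is the coefficient of $\lambda^n$ in \eqref{e:cumulants}, that is, $\mu(1)=0$. It follows that
\begin{equation}\label{e:mulow}
\mu(t)=\int_0^t\beta(1,s)\,ds-\int_0^1\beta(t,s)\,ds\;,
\end{equation}
since the integrals of $\mu$ cancel when \eqref{e:additive} is inserted on the right. Hence $\mu$ converges, and it is bounded on bounded intervals uniformly in $\eps$. For $t<1$, choose $J$ with $2^Jt\in[1,2)$. Iterating \eqref{e:additive} and using $n\theta<1$, we get
\[
|\mu(t)|\le2^{-J}|\mu(2^Jt)|+\sum_{j=0}^{J-1}2^{-j-1}|\beta(2^jt,2^jt)|\lesssim t+t^{n\theta}\sum_{j\ge0}2^{-j(1-n\theta)}\lesssim t^{n\theta}\;.
\]

Suppose that $n\ge5$, and write $t_j=2^{-j}t$. For fixed $\eps$, \eqref{e:crude} gives $2^J\mu(t_J)\to0$ as $J\to\infty$. Iterating \eqref{e:additive} towards small times, we get
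\begin{equation}\label{e:muhigh}
\mu(t)=\sum_{j\ge1}2^{j-1}\beta(t_j,t_j)\;.
\end{equation}
The $j$th term converges and is of order $t^{n\theta}2^{-j(n\theta-1)}$. This proves the claim.

\step{Step 3: the rest of the mean.} Set $g_t=\bar K_t-\mu(t)P_t$ and $f_t=b_{t/2,t/2}-\beta(t/2,t/2)P_t$. Both functions are even and of zero mass, $f_t$ converges pointwise, and $|f_t|\lesssim t^{n\theta}P_{2t}$. By \eqref{e:meanchen} and \eqref{e:additive} we have $g_t=f_t+2P_{t/2}*g_{t/2}$. Iterating, with $t_j=2^{-j}t$,
\[
g_t=f_t+\sum_{j=1}^{J-1}2^jP_{t-t_j}*f_{t_j}+2^JP_{t-t_J}*g_{t_J}\;.
\]
Lemma~\ref{lem:cancel} gains a factor $t_j/t=2^{-j}$ in each convolution. Together with \eqref{e:crude}, it shows that the last term is $\lesssim_\eps t_J^{n/4}P_{2t}$, which vanishes as $J\to\infty$. Therefore
\begin{equation}\label{e:g}
g_t=f_t+\sum_{j\ge1}2^jP_{t-t_j}*f_{t_j}\;,\qquad|2^jP_{t-t_j}*f_{t_j}|\lesssim t_j^{n\theta}P_{2t}\;.
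\end{equation}
So $|g_t|\lesssim t^{n\theta}P_{2t}$, and $g_t$ converges pointwise by dominated convergence. By Step~2 the same is true of $\bar K_t$, which completes the induction.
\end{proof}

\section{Weighted spaces of kernels}\label{sec:weights}

Our next task is to bound $K^n$ at all points simultaneously. To allow for its growth at infinity, we compare it with the kernel
\[
W_{t,s}(x,y)=e^{t|x|}\,P_{20(t-s)}(x-y)\,e^{-s|y|}\;,\qquad0\le s<t\le T\;.
\]

\begin{definition}
For a kernel $A$ on $[0,T]$ and $\gamma\ge0$, we set
\[
\|A_{t,s}\|=\sup_{x,y}\frac{|A_{t,s}(x,y)|}{W_{t,s}(x,y)}\;,\qquad\tn A_\gamma=\sup_{0\le s<t\le T}\frac{\|A_{t,s}\|}{(t-s)^\gamma}\;.
\]
The Banach space of kernels with $\tn A_\gamma<\infty$ is denoted by $\cK^\gamma$.
\end{definition}

Since $W$ is itself a propagator, we have
\begin{equation}\label{e:submult}
\|A_{t,r}A'_{r,s}\|\le\|A_{t,r}\|\,\|A'_{r,s}\|\;.
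\end{equation}
From $t|x|-s|y|\ge(t-s)|x|-T|x-y|$ and \eqref{e:gauss}, we also get
\begin{equation}\label{e:Wlower}
e^{(t-s)|x|}P_{19(t-s)}(x-y)\lesssim W_{t,s}(x,y)\;.
\end{equation}
In particular, $\kappa:=\tn P_0$ is finite.

The following lemma says that a function which is close to a solution of the heat equation on every time interval is H\"older continuous. We use it here for the moments of $K^n$, and in Section~\ref{sec:final} for a deterministic function.

\begin{lemma}\label{lem:holder}
Let $a\ge2$, $\gamma\ge0$, $\theta\in(0,1/2)$ and $m\ge1$. Let $F$ be a continuous random field on $(0,T]\times\R^d$ such that, for $0<r<t\le T$ and $x\in\R^d$,
\[
\|F_t(x)\|_m\le t^\gamma P_{at}(x)\;,\qquad\|F_t(x)-P_{t-r}*F_r(x)\|_m\le t^\gamma\Big(\frac{t-r}t\Big)^\theta P_{at}(x)\;.
\]
Then, for $t/2\le t'\le t\le T$ and $|x-x'|^2\le t$, and with a constant independent of $T$,
\[
\|F_t(x)-F_{t'}(x')\|_m\lesssim t^\gamma\Big(\frac{t-t'+|x-x'|^2}t\Big)^\theta P_{2at}(x)\;.
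\]
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Note that $P_{av}(w)\lesssim P_{2a}(x)$ for all $(v,w)$ on the segment joining $(t',x')$ to $(1,x)$. Let $\delta^2=1-t'+|x-x'|^2>0$, let $J\ge1$ be the smallest integer with $2^{-J}\le\delta$, and let $r_k=t'-4^{-k}\ge1/4$ for $k\geq1$. Set $G_1=F_{r_1}$ and $G_k=F_{r_k}-P_{r_k-r_{k-1}}*F_{r_{k-1}}$ for $k\ge2$. Then $\|G_k(w)\|_m\lesssim4^{-k\theta}P_{ar_k}(w)$ and, for $v\in[t',1]$,
\[
F_v=\big(F_v-P_{v-r_J}*F_{r_J}\big)+\sum_{k=1}^JP_{v-r_k}*G_k\;.
\]
Since $v-r_J\le2\delta^2$, the first term has norm $\lesssim\delta^{2\theta}P_{2a}(x)$ at both ends of the segment. Since $v-r_k\ge4^{-k}$, we have $|\nabla P_{v-r_k}|\lesssim2^kP_{a(v-r_k)}$ and $|\partial_vP_{v-r_k}|\lesssim4^kP_{a(v-r_k)}$. The increment of the $k$th summand along the segment thus has norm
\[
\lesssim(2^k\delta+4^k\delta^2)\,4^{-k\theta}P_{2a}(x)\lesssim\delta\,2^{k(1-2\theta)}P_{2a}(x)\;,
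\]
because $2^J\delta\lesssim1$. The sum over $k\le J$ is $\lesssim\delta^{2\theta}P_{2a}(x)$.
\end{proof}

\begin{proposition}\label{prop:uniform}
Let $\theta\in(0,1/4)$ and $n\ge1$. Then $\E\tn{K^n}_{n\theta}\lesssim1$, and $K^n$ converges in probability in $\cK^{n\theta}$.
\end{proposition}

\begin{proof}
Fix $\bar\theta\in(\theta,1/4)$ and a large $m$. By \eqref{e:chen}, $K^n_{t,s}-P_{t,r}K^n_{r,s}=\sum_{k=1}^nK^k_{t,r}K^{n-k}_{r,s}$. Proposition~\ref{prop:moments} bounds the $L^m(\Omega)$ norm of this kernel at $(x,y)$ by a multiple of
\[
(t-r)^{\bar\theta}(t-s)^{(n-1)\bar\theta}P_{2(t-s)}(x-y)\;.
\]
So Lemma~\ref{lem:holder} applies to a multiple of $F_v(w)=K^n_{s+v,s}(y+w,y)$, with $a=2$, $\gamma=n\bar\theta$ and exponent $\bar\theta$. In the same way it applies to $F_v(w)=K^n_{t,t-v}(x,x+w)$. This controls the increments of $K^n$ in all four variables.

We now cover the parameter set by cells. For $\tau=2^{-k}T$, a cell of scale $\tau$ is a product $Q$ of two dyadic subintervals of $[0,T]$ of length $\tau$, at distance $\tau$ or $2\tau$ from each other, and of two cubes from a grid of cubes of diameter $\sqrt\tau$. Every $(t,s,x,y)$ with $s<t$ lies in a cell: take the first generation at which closed dyadic intervals containing $s$ and $t$ are disjoint. On $Q$ we have $\tau\le t-s\le4\tau$. Let $x_Q,y_Q$ be the centres of the two cubes.

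Rescale $Q$ to a unit cube. By the above and \eqref{e:gauss}, $K^n$ divided by a multiple of $\tau^{n\bar\theta}P_{17\tau}(x_Q-y_Q)$ satisfies the assumptions of Kolmogorov's criterion. On the other hand, \eqref{e:Wlower} gives $W\gtrsim e^{\tau|x_Q|}P_{18\tau}(x_Q-y_Q)$ on $Q$. Hence, for some $c>0$,
\begin{equation}\label{e:cell}
\Big\|\sup_Q\frac{|K^n_{t,s}(x,y)|}{(t-s)^{n\theta}W_{t,s}(x,y)}\Big\|_m\lesssim\tau^{n(\bar\theta-\theta)}\,e^{-\tau|x_Q|}\,e^{-c|x_Q-y_Q|^2/\tau}\;.
\end{equation}
We raise this to the power $m$ and sum over the cells. At scale $\tau$, the sums over $y_Q$, over $x_Q$ and over the time intervals contribute factors of order $1$, $\tau^{-3d/2}$ and $\tau^{-1}$. Therefore
\[
\E\tn{K^n}_{n\theta}^m\lesssim\sum_{\tau}\tau^{mn(\bar\theta-\theta)-1-3d/2}\;,
\]
which is finite for $m$ large enough.

On each cell, $K^n$ converges pointwise in $L^m(\Omega)$, and one of its H\"older norms is bounded in $L^m(\Omega)$. Using a finite net, we see that it is Cauchy in $L^m(\Omega;\cC(Q))$. By \eqref{e:cell} and dominated convergence in the sum over $Q$, it is Cauchy for the norm $(\E\tn\cdot_{n\theta}^m)^{1/m}$.
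\end{proof}

\section{Summation of the series}\label{sec:sum}

So far we have not kept track of how our constants depend on $n$. There is no need to, because finitely many of the $K^n$ control all the others. The argument is deterministic.

\begin{proposition}\label{prop:sum}
Let $\theta\in(0,1/4)$. There are random variables $M_\eps$, bounded in probability uniformly in $\eps$, such that $\tn{K^n}_\theta\le2^{-n}M_\eps$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Choose $N$ such that $(2\kappa+3)2^{-N\theta}\le1/2$, and set
\[
Y=1+\sum_{n=1}^N2^n\tn{K^n}_{n\theta}\;,\qquad\tau_0=(2Y^2)^{-1/\theta}\le1\;.
\]
For $|\lambda|=2$, let $S=\sum_{n\le N}\lambda^nK^n$ and $R=U^\lambda-S$. We claim that
\begin{equation}\label{e:claim}
\|R_{t,s}\|\le\tau^{N\theta}\qquad\text{whenever }\tau=t-s\le\tau_0\;.
\end{equation}

\step{Step 1: very short intervals.} In this step, $C$ denotes a finite constant that may depend on $\eps$ and on the realisation of the noise. Let $|\zeta|=\tau^{-1/4}$. By \eqref{e:growth},
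\[
\Big|\int_s^tV^\zeta(r,B_r)\,dr\Big|\le C+C\tau^{3/4}\sup|B|^{1/2}\le C+\tau\sup|B|\;.
\]
Since $\sup|B|\le|x|+|x-y|+\sqrt\tau\sup|\mathsf b|$, it follows from \eqref{e:FK}, \eqref{e:gauss} and \eqref{e:Wlower} that $\|U^\zeta_{t,s}\|\le C$. Cauchy's estimate gives $\|K^n_{t,s}\|\le C\tau^{n/4}$, with the same $C$ for all $n$. Hence $\|R_{t,s}\|\le C\tau^{(N+1)/4}$ for small $\tau$. So \eqref{e:claim} holds for all $\tau$ below some threshold, which is positive but depends on $\eps$ and on the noise.

\step{Step 2: doubling.} Let $\tau\le\tau_0$, let $r$ be the midpoint of $[s,t]$, and suppose that \eqref{e:claim} holds on $[s,r]$ and on $[r,t]$. Since $U^\lambda$ is a propagator,
\[
R_{t,s}=R_{t,r}S_{r,s}+S_{t,r}R_{r,s}+R_{t,r}R_{r,s}+\big(S_{t,r}S_{r,s}-S_{t,s}\big)\;.
\]
By \eqref{e:chen}, the bracket is the sum of $\lambda^{j+k}K^j_{t,r}K^k_{r,s}$ over $1\le j,k\le N$ with $j+k>N$. By \eqref{e:submult}, its norm is at most $Y^2\tau^{(N+1)\theta}\le\frac12\tau^{N\theta}$. On intervals of length at most $\tau_0$ we also have $\|S\|\le\kappa+Y\tau_0^\theta\le\kappa+1$. Therefore
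\[
\|R_{t,s}\|\le(2\kappa+3)(\tau/2)^{N\theta}+\tfrac12\tau^{N\theta}\le\tau^{N\theta}\;.
\]
Starting from Step~1, we reach \eqref{e:claim} after finitely many doublings.

\step{Step 3: conclusion.} For $\tau\le\tau_0$ we now have $\|U^\lambda_{t,s}-P_{t,s}\|\le(Y+1)\tau^\theta$ and $\|U^\lambda_{t,s}\|\le\kappa+2$. Cutting a longer interval into at most $\lceil T/\tau_0\rceil$ pieces and using \eqref{e:submult}, we obtain
\[
\sup_{|\lambda|=2}\tn{U^\lambda-P}_\theta\le M_\eps:=Y+1+\tau_0^{-\theta}\big(\kappa+(\kappa+2)^{\lceil T/\tau_0\rceil}\big)\;.
\]
This is a fixed increasing function of $Y$, and $\E Y\lesssim1$ by Proposition~\ref{prop:uniform}. Cauchy's estimate on the circle $|\lambda|=2$ gives the result.
\end{proof}

Let $U^{(\eps)}=\sum_nK^n$ be the propagator with $\lambda=1$, which is the fundamental solution of \eqref{e:Eeps}.

\begin{corollary}\label{cor:limit}
There is a random propagator $U$, which does not depend on the mollifier, such that for all $\theta\in(0,1/4)$ and $T>0$ one has $U-P\in\cK^\theta$ almost surely, and $\tn{U^{(\eps)}-U}_\theta\to0$ in probability. It is the sum, in probability, of the limits of the $K^n$.
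\end{corollary}

\begin{proof}
Each term of $\sum_{n\ge1}K^n$ converges in probability in $\cK^{n\theta}\subset\cK^\theta$ by Proposition~\ref{prop:uniform}. The tails of this series are small in probability, uniformly in $\eps$, by Proposition~\ref{prop:sum}. So the sum converges. The propagator property passes to the limit by \eqref{e:submult}, and the limits for different $\theta$ and $T$ agree because they are also pointwise limits.
\end{proof}

\section{Solution map and identification of the limit}\label{sec:final}

It remains to apply $U_{t,0}$ to the initial condition. We fix $\theta\in(-\eta/2,1/4)$, which is possible precisely because $\eta>-1/2$. We abbreviate $\|u_0\|=\|u_0\|_{\cC^{\eta,p}_{w_0}}$ and, for $q\in[p,\infty]$, we set $\nu=\frac d2(\frac1p-\frac1q)$.

\subsection{Initial condition}

Let $\varphi$ be a smooth, even probability density supported in the unit ball, and let $\varphi_k=2^{kd}\varphi(2^k\cdot)$. All that we use about $u_0\in\cC^{\eta,p}_{w_0}$ is the bound
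\begin{equation}\label{e:u0}
\|u_0*\varphi_k\|_{L^p_\ell}\lesssim2^{-k\eta}\|u_0\|\;,\qquad k\ge0\;.
\end{equation}
The functions $u_0^k=u_0*\varphi_k*\varphi_k$ are smooth, grow at most exponentially, and tend to $u_0$ as distributions. For a function $g$ of two variables, we write $gu_0^k(x)=\int g(x,y)u_0^k(y)\,dy$. The next lemma is a form of the usual duality between Besov spaces.

\begin{lemma}\label{lem:pairing}
Let $t\in(0,T]$, and let $g$ be continuous and such that, for $|y-y'|\le\sqrt t$,
\[
|g(x,y)|\le P_{40t}(x-y)\;,\qquad|g(x,y)-g(x,y')|\le\Big(\frac{|y-y'|}{\sqrt t}\Big)^{2\theta}P_{40t}(x-y)\;.
\]
Then $gu_0:=\lim_kgu_0^k$ exists and, for every $q\in[p,\infty]$,
\begin{equation}\label{e:pairing}
\|gu_0\|_{L^q_\ell}\lesssim t^{\frac\eta2-\nu}\|u_0\|\;,\qquad\|gu_0-gu_0^k\|_{L^q_\ell}\lesssim\Big(1\wedge\frac{2^{-k}}{\sqrt t}\Big)^{2\theta+\eta}t^{\frac\eta2-\nu}\|u_0\|\;.
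\end{equation}
\end{lemma}

\begin{proof}
By Young's inequality, convolution with $P_{40t}$ maps $L^p_\ell$ to $L^q_\ell$ with norm $\lesssim t^{-\nu}$. Let $j\ge0$ be the smallest integer with $2^{-j}\le\sqrt t$. For $k\le j$, \eqref{e:u0} gives $\|gu_0^k\|_{L^q_\ell}\lesssim t^{\eta/2-\nu}\|u_0\|$. For $k\ge j$, write
\[
u_0^{k+1}-u_0^k=(\varphi_{k+1}-\varphi_k)*v_k\;,\qquad v_k=u_0*(\varphi_{k+1}+\varphi_k)\;.
\]
We move the first factor onto $g(x,\cdot)$. As it has zero integral and is supported in the ball of radius $2^{-k}$, we obtain
\[
|gu_0^{k+1}-gu_0^k|\lesssim(2^{-k}/\sqrt t)^{2\theta}\,P_{40t}*|v_k|\;.
\]
The $L^q_\ell$ norm of the right-hand side is $\lesssim(2^{-k}/\sqrt t)^{2\theta+\eta}\,t^{\eta/2-\nu}\|u_0\|$. Since $2\theta+\eta>0$, summing over $k$ gives both bounds.
\end{proof}

\begin{proposition}\label{prop:map}
Let $A$ and $\bar A$ be propagators with $\tn{A-P}_\theta\le M$ and $\tn{\bar A-P}_\theta\le M$. Then $A_{t,0}u_0(x)=\lim_kA_{t,0}u_0^k(x)$ exists and is continuous on $(0,T]\times\R^d$. The bounds \eqref{e:pairing} hold for $g=A_{t,0}$, with $L^q_{\ell+t}$ in place of $L^q_\ell$ and with constants depending on $M$. Moreover,
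\begin{equation}\label{e:stability}
\|A_{t,0}u_0-\bar A_{t,0}u_0\|_{L^q_{\ell+t}}\lesssim(1+M)\,\tn{A-\bar A}_\theta\;t^{\theta+\frac\eta2-\nu}\|u_0\|\;.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Theta=A-\bar A$ and $\delta=(1+M)\tn\Theta_\theta$. For $s<r<t$, the propagator property gives
\[
\Theta_{t,s}-\Theta_{t,r}P_{r,s}=\Theta_{t,r}(A_{r,s}-P_{r,s})+\bar A_{t,r}\Theta_{r,s}\;,
\]
which has norm $\lesssim\delta(r-s)^\theta$ by \eqref{e:submult}. Fix $(t,x)$ and note that $W_{t,s}(x,y)\le e^{t|x|}P_{20(t-s)}(x-y)$. Up to a factor of order $\delta$, the function $F_v(w)=e^{-t|x|}\Theta_{t,t-v}(x,x+w)$, $v\in(0,t]$, thus satisfies the assumptions of Lemma~\ref{lem:holder} with $a=20$ and $\gamma=\theta$.

The conclusion of that lemma at $v=t$ shows that $g(x,y)=e^{-t|x|}\Theta_{t,0}(x,y)$ satisfies the assumptions of Lemma~\ref{lem:pairing}, up to a factor of order $\delta t^\theta$. This gives \eqref{e:stability}. The heat kernel also satisfies these assumptions up to a constant, so the choice $\bar A=P$ gives the existence of $A_{t,0}u_0$ and the bounds \eqref{e:pairing}. For $q=\infty$, these show that the continuous functions $A_{t,0}u_0^k(x)$ converge locally uniformly in $(t,x)$.
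\end{proof}

We understand \eqref{e:Eeps} in the usual mild sense. A solution is a function $v$ such that $\int_0^T\|v(t)\|_{L^p_{\ell+t}}dt<\infty$ for all $T$, and
\begin{equation}\label{e:mild}
v(t)=P_t*u_0+\int_0^tP_{t-r}*\big((\xi_\eps-C_\eps)v\big)(r)\,dr\;.
\end{equation}

\begin{lemma}\label{lem:mild}
Almost surely, \eqref{e:Eeps} has a unique solution, given by $\hat u_\eps(t)=U^{(\eps)}_{t,0}u_0$.
\end{lemma}

\begin{proof}
We have $(1+|x|)^{1/2}e^{-(t-r)|x|}\lesssim(t-r)^{-1/2}$. By \eqref{e:growth}, the $L^p_{\ell+t}$ norm of the integrand in \eqref{e:mild} is therefore at most $C(t-r)^{-1/2}\|v(r)\|_{L^p_{\ell+r}}$, where $C$ depends on $\eps$ and on the noise. Uniqueness follows from Gronwall's lemma.

Inserting the identity $e^{\int_0^tV}=1+\int_0^tV(r)e^{\int_0^rV}dr$ into \eqref{e:FK} shows that $U^{(\eps)}_{t,0}u_0^k$ solves \eqref{e:mild} with initial condition $u_0^k$. The bound above and Proposition~\ref{prop:map} with $q=p$ allow us to let $k\to\infty$.
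\end{proof}

\subsection{The It\^o solution}

In this subsection we consider (SHE). Let $Z^0=P$, and let $Z^n_{t,s}(x,y)$ be the multiple Wiener integral of
\begin{equation}\label{e:chain}
P_{t-t_n}(x-x_n)\cdots P_{t_2-t_1}(x_2-x_1)\,P_{t_1-s}(x_1-y)
\end{equation}
over $s<t_1<\dots<t_n<t$ and $x_1,\dots,x_n\in\R$. Since $P_t^2=(8\pi t)^{-1/2}P_{t/2}$, It\^o's isometry gives
\begin{equation}\label{e:Zn}
\E Z^n_{t,s}(x,y)^2=\frac{\sqrt\pi\,((t-s)/8)^{n/2}}{\Gamma((n+1)/2)}\,P_{t-s}(x-y)^2\;.
\end{equation}
The It\^o solution $I[v]$ with initial condition $v$ is the limit of the Picard iterates of the mild equation~\cite{Wal86,DPZ92}. In other words, it is the sum of $P_t*v$ and of the integrals of \eqref{e:chain} for $n\ge1$, with $s=0$ and with the last factor replaced by $P_{t_1}*v(x_1)$. Integrating out all variables except $(t_1,x_1)$ and using \eqref{e:Zn}, we see that this series converges in $L^2(\Omega)$, with
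\begin{equation}\label{e:ito}
\E I[v](t,x)^2\lesssim(P_t*v)(x)^2+\int_0^t\!\!\int P_{t-r}(x-w)^2\,(P_r*v)(w)^2\,dw\,dr\;,
\end{equation}
as soon as the right-hand side is finite.

\begin{proposition}\label{prop:ito}
Let $u_0\in\cC^{\eta,p}_{w_0}$, $t>0$ and $x\in\R$. Then $I[u_0](t,x)$ is well defined and equals $U_{t,0}u_0(x)$ almost surely.
\end{proposition}

\begin{proof}
We first show by induction that $K^n$ converges to $Z^n$, going through the proof of Proposition~\ref{prop:moments}. Suppose that this holds at all orders below $n$. Freezing one of the variables in \eqref{e:chain} splits the integral into two integrals over disjoint time intervals, so that
\[
D_{r,w}Z^n_{t,s}(x,y)=\mathbf 1_{s<r<t}\sum_{k=0}^{n-1}Z^k_{t,r}(x,w)\,Z^{n-1-k}_{r,s}(w,y)\;.
\]
By Step~1, this is the limit of $DK^n_{t,s}(x,y)$, and hence $K^n-\E K^n$ tends to $Z^n$. For $1\le k<n$, the variables $Z^k_{t+s,s}(x,w)$ and $Z^{n-k}_{s,0}(w,0)$ are independent and centred, so $b_{t,s}$ tends to $0$. By \eqref{e:mulow}, \eqref{e:muhigh} and \eqref{e:g}, so does $\E K^n$. This completes the induction.

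It follows that $U=\sum_nZ^n$. By \eqref{e:Zn} and Fubini's theorem, $U_{t,0}u_0^k(x)=I[u_0^k](t,x)$ for every $k$. It remains to check that the right-hand side of \eqref{e:ito} is finite for $v=u_0$, and tends to $0$ for $v=u_0-u_0^k$ as $k\to\infty$.

Up to constants depending on $(t,x)$, the integral over $w$ is bounded by $(t-r)^{-1/2}\|P_r*v\|^2_{L^\infty_\ell}$ for $r\ge t/2$, and by $\|P_r*v\|^2_{L^q_\ell}$ with $q=p\vee2$ for $r\le t/2$. For this $q$ we have $\eta-2\nu\ge\eta-1/2>-1$. Both claims now follow from \eqref{e:pairing} for the heat kernel and dominated convergence.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The constants diverge by Lemma~\ref{lem:diverge}. Let $U$ be the propagator of Corollary~\ref{cor:limit}, which does not depend on $\rho$, and set $u(t)=U_{t,0}u_0$. By Proposition~\ref{prop:map} with $q=\infty$, almost surely $u_0\mapsto u$ is a continuous linear map into $\cC((0,\infty)\times\R^d)$. Since $\theta+\eta/2>0$, the bound \eqref{e:stability} with $A=U$, $\bar A=P$ and $q=p$ shows that $\|u(t)-P_t*u_0\|_{L^p_{\ell+t}}\to0$ as $t\to0$.

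By Lemma~\ref{lem:mild}, $\hat u_\eps(t)=U^{(\eps)}_{t,0}u_0$. Applying \eqref{e:stability} to $U^{(\eps)}$ and $U$ gives \eqref{e:main}, with $\delta_\eps$ a constant multiple of
\[
\big(1+\tn{U^{(\eps)}-P}_\theta+\tn{U-P}_\theta\big)\,\tn{U^{(\eps)}-U}_\theta\;.
\]
This tends to $0$ in probability by Corollary~\ref{cor:limit}. The choice $q=\infty$ yields uniform convergence on compact subsets of $(0,\infty)\times\R^d$. The last assertion is Proposition~\ref{prop:ito}.
\end{proof}

\end{document}
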